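\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Three theorems on point-sphere incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend to every dimension the incidence bounds for nondegenerate spheres proved by Apfelbaum and Sharir in $\R^3$ and by Do in $\R^4$. The method also proves the bound conjectured by Ghosal, Goenka and Keevash for cospherical tuples in a grid, and improves the bounds on similar triangles in $\R^4$ and $\R^5$.
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and a set $P$ of $n$ points of $\R^d$. For $k\ge1$, a \emph{$k$-sphere} means either a round sphere of dimension $k$ or a $k$-flat. A $0$-sphere is a pair of points, and a $(-1)$-sphere is a single point. A $k$-sphere $S$ is \emph{$r$-rich} if $|P\cap S|\ge r$. For $0<\alpha<1$, it is \emph{$\alpha$-nondegenerate} if no $(k-1)$-sphere inside $S$ has more than $\alpha|P\cap S|$ points of $P$. We consider three questions:
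\begin{enumerate}
\item How many nondegenerate $k$-spheres can be $r$-rich?
\item How many $(d+2)$-tuples of points of $P$ can be cospherical?
\item How many triangles similar to a given one can $P$ span?
\end{enumerate}

The first question needs its hypothesis, because a circle containing $P$ lies on infinitely many $2$-spheres. The hypothesis originates with Elekes and T\'oth \cite{ET}, who studied flats. They proved the next theorem for $k=2$, and for larger $k$ when $\alpha$ is small. Lund \cite{Lund} removed the restriction on $\alpha$.

\begin{theorem}[Elekes, T\'oth; Lund]\label{th:lund}
Let $0<\alpha<1$ and $r>k$. There are $O_{\alpha,k}(n^{k+1}r^{-k-2}+n^kr^{-k})$ $r$-rich $k$-flats in which no $(k-1)$-flat has more than an $\alpha$ fraction of the points.
\end{theorem}

Lifting to a paraboloid turns $k$-spheres into $(k+1)$-flats. The number of $r$-rich, $\alpha$-nondegenerate $k$-spheres is therefore
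\begin{equation}\label{eq:lifted}
O\big(n^{k+2}r^{-k-3}+(n/r)^{k+1}\big).
\end{equation}
This estimate makes no use of curvature. For circles, a better one follows from the work of Clarkson et al.\ \cite{CEGSW}, and it was improved further in \cite{AKS}. Apfelbaum and Sharir \cite{AS} improved both terms of (\ref{eq:lifted}) for $2$-spheres in $\R^3$, and Do \cite{Do} did so for $3$-spheres in $\R^4$.

\begin{theorem}[Apfelbaum, Sharir; Do]\label{th:known}
The number of incidences between $P$ and $s$ round $\alpha$-nondegenerate $(d-1)$-spheres is $O_{\alpha,\eps}(n^{8/11+\eps}s^{9/11}+ns^{1/2}+s)$ if $d=3$, and $O_{\alpha,\eps}(n^{15/19+\eps}s^{16/19}+ns^{2/3}+s)$ if $d=4$.
\end{theorem}

Do also studied nondegeneracy in general semi-algebraic graphs, but the extension of Theorem \ref{th:known} to $d\ge5$ remained open. Our main result supplies it, for spheres of every dimension and codimension.

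\begin{theorem}\label{th:main}
Let $1\le k<d$, $0<\alpha<1$, $\eps>0$ and $r\ge1$. The number of $r$-rich, $\alpha$-nondegenerate $k$-spheres is
\[
O_{d,\alpha,\eps}\left(\frac{n^{k+2}}{r^{k+3+1/k-\eps}}+\Big(\frac nr\Big)^k\right).
\]
\end{theorem}

For $k\ge2$, the usual dyadic summation shows that $s$ such spheres have
\[
O\Big(n^{\frac{k(k+2)}{k^2+3k+1}+\eps}\,s^{\frac{(k+1)^2}{k^2+3k+1}}+ns^{1-1/k}+s\Big)
\]
incidences with $P$. Setting $k=2,3$ recovers Theorem \ref{th:known}.

The second term of Theorem \ref{th:main} dominates for $r\ge n^{2/3}$ when $\eps\le 1/k$, and it cannot be reduced if $\alpha>1-1/k$. Indeed, take $n/r\ge k$ lines in general position through the origin of $\R^{k+1}$, with $r$ points on each. For large $r$, any $k$ of the lines span an $\alpha$-nondegenerate $k$-sphere, and an inversion makes all these spheres round. We do not know the best possible first term.

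We turn to the second question. Call a tuple in $P^{d+2}$ \emph{cospherical} if its entries lie on a common $(d-1)$-sphere. Ghosal, Goenka and Keevash \cite{GGK} counted the tuples of $\{1,\dots,M\}^d$ that lie on a round sphere, in order to construct large subsets without such tuples. For $d\ge3$ they deduced the bound $M^{d^2+2d-\min(d,4)+o(1)}$ from Theorem \ref{th:lund}, and conjectured the bound $O(M^{d^2+d})$. We prove this for every Cartesian product with equal sides.

\begin{theorem}\label{th:tuples}
If $P=A_1\times\dots\times A_d$, where each $A_i$ is a set of $M$ real numbers, then there are $O_d(M^{d^2+d})$ cospherical tuples. If $P$ is arbitrary and has at most $\ell$ points on any $(d-1)$-sphere, then there are $O_d(n^{d+1}+n^{d-1}\ell^3)$.
\end{theorem}

The first bound has the same order as the number of tuples with a repeated entry. It does not determine the order of the number of tuples of distinct points in the integer grid.

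The third question goes back to Erd\H{o}s and Purdy. The answer is $\Theta(n^2)$ for $d=2$ and $\Theta(n^3)$ for $d\ge6$; see \cite{CDL} for precise results on equilateral triangles. For $d=3$, Sharir, Sheffer and Zahl \cite{SSZ} proved the bound $O(n^{15/7})$. Agarwal, Apfelbaum, Purdy and Sharir \cite{AAPS} obtained $O(n^{12/5})$ for $d=4$ and $O(n^{8/3})$ for $d=5$, and Do \cite{Do} lowered the former to $O(n^{26/11+\eps})$.

\begin{theorem}\label{th:triangles}
The number of triangles spanned by $P$ that are similar to a given triangle is $O_\eps(n^{16/7+\eps})$ if $d=4$, and $O_\eps(n^{17/7+\eps})$ if $d=5$.
\end{theorem}

A gap remains to the known lower bounds, which are $\Omega(n^2)$ and $\Omega(n^{7/3})$.

The difficulty in all three proofs is that a nondegenerate sphere may become degenerate when $P$ is cut into cells. We deal with it by the idea that Lund applied to his special flats. We locate a nondegenerate piece of lower dimension, count these pieces by induction, and count the spheres through each piece by projecting from it. Curvature gives a larger saving in lower dimension, so the special spheres are harmless. The cells come from polynomial partitions of constant degree, used as in \cite{ST,FPSSZ}.

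\section{Spherical spans and polynomial partitions}

Under the lifting $x\mapsto(x,|x|^2)$, the $k$-spheres are the preimages of the $(k+1)$-flats spanned by lifted points. This lets us borrow the language of affine geometry. The \emph{span} $\overline Q$ of a nonempty set $Q$ is the preimage of the affine span of its lift, and points are \emph{independent} if their lifts are. Thus $k+2$ independent points span a $k$-sphere, and any three distinct points are independent.

A nonempty finite set $Q$ is \emph{$\alpha$-nondegenerate} if every sphere of dimension less than $\dim\overline Q$ contains at most $\alpha|Q|$ of its points. The following two observations are taken from the proof of Theorem \ref{th:lund} in \cite{Lund}.

\begin{lemma}[Lund]\label{le:lund}
Let $0<\alpha<1$.
\begin{enumerate}
\item If $Q$ is a nonempty finite subset of a $k$-sphere, then there is a sphere $T$ such that $Q\cap T$ is $\alpha$-nondegenerate, spans $T$, and has at least $\alpha^{k+1}|Q|$ points.
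\item Let $T$ be a $j$-sphere and $k\ge j$. At most $\big(n/((1-\alpha)t)\big)^{k-j}$ $k$-spheres contain $T$ and are spanned by an $\alpha$-nondegenerate subset of $P$ of size at least $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, while the current set is degenerate, intersect it with a sphere of lower dimension that keeps more than an $\alpha$ fraction. This can happen at most $k+1$ times.

For the second, let $Q$ be such a subset. Choose $k-j$ points of $Q$ in turn, each outside the span of $T$ and the earlier points. There are at least $(1-\alpha)t$ choices at every step. Each resulting sequence spans $\overline Q$ together with $T$, and $P$ has only $n^{k-j}$ sequences of this length.
\end{proof}

Varieties will be complex, and the degree of a variety is the sum of the degrees of its components. The Zariski closure $S^\C\subset\C^d$ of a $k$-sphere $S$ with $k\ge1$ has dimension $k$ and degree at most $2$, and its set of real points is $S$. We use two results on partitions, from \cite[Theorem 4.1]{GK} and \cite[Theorem A.2]{ST}.

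\begin{theorem}[Guth, Katz; Solymosi, Tao]\label{th:poly}
For a finite set $Y\subset\R^e$ and an integer $D\ge1$, there is a nonzero real polynomial $F$ of degree at most $D$ such that each connected component of $\R^e\setminus Z(F)$ has $O_e(|Y|/D^e)$ points of $Y$. For any real polynomial $F$ of degree at most $D$, the real points of a variety of dimension at most $f$ and degree at most $K$ meet $O_{e,K}(D^f)$ of these components.
\end{theorem}

We transfer this to a variety by a projection, as in \cite{MP}.

\begin{lemma}\label{le:partition}
Let $V\subset\C^d$ be irreducible, of dimension $e\ge1$ and degree at most $K$, and let $Y$ be a finite set of real points of $V$. There is $C=C(d,K)$ such that, for every integer $D\ge1$, we can partition $Y$ into at most $CD^e$ cells and a remainder with the following properties.
\begin{enumerate}
\item Each cell has at most $C|Y|/D^e$ points.
\item A variety of dimension at most $f$ and degree at most $2K$ meets at most $CD^f$ cells.
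\item The remainder lies in a proper subvariety of $V$ of degree at most $KD$.
\end{enumerate}
\end{lemma}

\begin{proof}
A generic real linear map $\pi:\C^d\to\C^e$ is injective on $Y$ and dominant on $V$. Apply Theorem \ref{th:poly} to $\pi(Y)$, and pull back the components of $\R^e\setminus Z(F)$ to obtain the cells. The remainder lies in $V\cap Z(F\circ\pi)$, which is proper because $\pi$ is dominant. Linear maps increase neither dimension nor degree, so the second half of Theorem \ref{th:poly} gives property 2. Applied to $\C^e$ itself, it bounds the number of cells.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

In this section $0<\alpha<1$ and $0<\eps<1/d$ are fixed, and implied constants may depend on $d$, $\alpha$ and $\eps$.

\subsection{The partition tree}

Put $K_d=1$. For $e=d,d-1,\dots,1$ in turn, let $C_e=C(d,K_e)$, choose an integer $D_e\ge2C_e$, and put $K_{e-1}=K_eD_e$. The proof of Lemma \ref{le:transversal} will specify how large $D_e$ must be in terms of $C_e$, $d$, $\alpha$ and $\eps$.

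We build a rooted tree. Each node $\nu$ has a nonempty set $P_\nu\subset P$ and an irreducible variety $V_\nu\supset P_\nu$, whose degree is at most $K_e$ if its dimension is $e$. The root has $P$ and $\C^d$. A node with at most two points is a leaf. At any other node, apply Lemma \ref{le:partition} with $D=D_e$. Each nonempty cell becomes a child, with the same variety $V_\nu$. The points of the remainder are divided among the irreducible components of the subvariety in property 3, and each nonempty part becomes a child with that component as its variety.

The construction stops, since every child has fewer points or a variety of smaller dimension. Every node has $O(1)$ children. The varieties of the nodes containing a given point form a decreasing chain, with at most one variety of each dimension.

Let $c\in\{1,2\}$. A point $p\in P\cap S$ is \emph{$c$-transversal} to a sphere $S$ if, for every internal node $\nu$ containing $p$, all components of $V_\nu\cap S^\C$ through $p$ have dimension at most $\max(0,\dim V_\nu-c)$. Such a point is also $c$-transversal to every sphere $T$ with $p\in T\subset S$. The case $c=2$ is needed only for Theorem \ref{th:triangles}.

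\subsection{The transversal case}

Fix $c$. A set $Q\subset P$ is \emph{admissible} if it is $\alpha$-nondegenerate and all its points are $c$-transversal to $\overline Q$. An $\alpha$-nondegenerate subset of an admissible set is again admissible. Let $m_\nu(S)$ be the largest size of an admissible subset of $P_\nu$ that spans $S$, or $0$ if there is none. Define
\[
\sigma_{-1}=\sigma_0=5,\qquad \sigma_k=c\Big(1+\frac1k\Big)-\eps\quad(k\ge1).
\]
The feature that matters is that $\sigma_j>\sigma_k$ whenever $k\ge1$ and $j<k$.

\begin{lemma}\label{le:transversal}
For every node $\nu$ and every $-1\le k<d$,
\[
\sum_{\dim S=k}m_\nu(S)^{k+2+\sigma_k}=O\big(|P_\nu|^{k+2}\big).
\]
\end{lemma}

\begin{proof}
If $k\le0$, then $m_\nu(S)\le2$, and $P_\nu$ spans at most $|P_\nu|^{k+2}$ $k$-spheres. Let $k\ge1$. We induct on $k$, then on $e=\dim V_\nu$, and then on $|P_\nu|$, proving the bound with a constant $A$ that depends on $k$ and $e$. For leaves there is nothing to do.

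Let $\nu$ be an internal node with $L$ children. Write $N=|P_\nu|$, $\sigma=\sigma_k$, $\tau=k+2+\sigma$, $C=C_e$ and $D=D_e$. For each $k$-sphere $S$ with $m_\nu(S)>0$, fix an admissible set $Q_S\subset P_\nu$ of size $m_\nu(S)$ that spans it. A child is \emph{heavy} for $S$ if it contains at least $|Q_S|/(2L)$ points of $Q_S$. The heavy children together contain at least half of $Q_S$. For each heavy child $\mu$, Lemma \ref{le:lund} gives an admissible set $Q_{S,\mu}\subset Q_S\cap P_\mu$ with
\[
|Q_{S,\mu}|\ge\alpha^{k+1}|Q_S\cap P_\mu|=\Omega(m_\nu(S)).
\]
Call $S$ \emph{special} if some heavy child $\mu$ is not a cell, or has $\overline{Q_{S,\mu}}\ne S$.

We first bound the contribution of the special spheres by a constant multiple of $N^{k+2}$ that does not involve $A$. Suppose that $Q_{S,\mu}$ spans $S$ and $\mu$ is not a cell. Then $m_\nu(S)=O(m_\mu(S))$ and $\dim V_\mu<e$. By induction on $e$, these spheres contribute $O(N^{k+2})$.

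Suppose instead that $T=\overline{Q_{S,\mu}}$ has dimension $j<k$. Let $t$ be the power of $2$ with $t\le m_\nu(S)<2t$, so that $m_\nu(T)=\Omega(t)$. By induction on $k$, there are $O(N^{j+2}t^{-j-2-\sigma_j})$ choices for $T$. By the second part of Lemma \ref{le:lund}, applied to $P_\nu$, each $T$ lies in $O((N/t)^{k-j})$ of the spheres $S$. The contribution is therefore at most a constant times
\[
\sum_{j<k}\sum_t t^{\tau}\cdot\frac{N^{j+2}}{t^{j+2+\sigma_j}}\cdot\Big(\frac Nt\Big)^{k-j}
=N^{k+2}\sum_{j<k}\sum_t t^{\sigma-\sigma_j}=O(N^{k+2}).
\]

Now suppose that $S$ is not special, and put $f=\min(k,\max(0,e-c))$. By transversality, the components of $V_\nu\cap S^\C$ that meet $Q_S$ have dimension at most $f$. Their total degree is at most $2K_e$, so $Q_S$ meets at most $CD^f$ cells. Every heavy child $\mu$ is a cell and satisfies $m_\mu(S)\ge\alpha^{k+1}|Q_S\cap P_\mu|$. H\"older's inequality gives
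\[
m_\nu(S)^\tau\le(2\alpha^{-k-1})^\tau(CD^f)^{\tau-1}\sum_{\text{cells }\mu}m_\mu(S)^\tau .
\]
Sum over these $S$, apply induction to the cells, and use
\[
\sum_{\text{cells }\mu}|P_\mu|^{k+2}\le(CN/D^e)^{k+1}N.
\]
The spheres that are not special contribute at most
\[
B\,D^{f\sigma-(e-f)(k+1)}\,AN^{k+2},
\]
where $B$ depends only on $C$, $d$ and $\alpha$.

If $f=0$, the exponent of $D$ is at most $-2$. If $f\ge1$, then $e-f\ge c$, and the exponent is at most $k\sigma-c(k+1)=-k\eps$. We choose $D_e$ so that $BD_e^{-\eps}\le1/2$. The whole sum is then at most $(A/2+O(1))N^{k+2}$, and the induction closes for large $A$.
\end{proof}

\subsection{The general case}

Build the tree with $\sqrt\alpha$ in place of $\alpha$, and take $c=1$. Let $S$ be an $r$-rich, $\alpha$-nondegenerate $k$-sphere, and let $Q$ be the set of points of $P\cap S$ that are $1$-transversal to $S$.

Suppose that $|Q|\ge\sqrt\alpha\,|P\cap S|$. A sphere of lower dimension has at most $\alpha|P\cap S|\le\sqrt\alpha\,|Q|$ points of $Q$. Hence $Q$ spans $S$ and is admissible. By Lemma \ref{le:transversal} at the root, the number of such $S$ is $O(n^{k+2}r^{-k-3-1/k+\eps})$.

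Otherwise, at least $(1-\sqrt\alpha)r$ points $p\in P\cap S$ are not $1$-transversal to $S$. For each of them, some internal node $\nu$ containing $p$ has $V_\nu\subset S^\C$, and so $P_\nu\subset S$. Fix three points of the lowest internal node containing $p$, and let $T_p$ be the $1$-sphere they span. Then $T_p\subset S$, and $T_p$ depends only on $p$. By Lemma \ref{le:lund}, each $T_p$ lies in $O((n/r)^{k-1})$ of our spheres. Counting the pairs $(p,S)$, we find that there are $O((n/r)^k)$ spheres of this second kind. This proves Theorem \ref{th:main}. \qed

\section{Proof of Theorem \ref{th:tuples}}

We first reduce to nondegenerate spheres. Let
\[
\Sigma_j=\sum_T|P\cap T|^{j+3},
\]
where $T$ runs over the $j$-spheres for which $P\cap T$ is $\frac12$-nondegenerate and spans $T$.

\begin{lemma}\label{le:reduction}
The number of cospherical tuples is $O_d\big(\sum_{j=-1}^{d-1}n^{d-1-j}\Sigma_j\big)$.
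\end{lemma}

\begin{proof}
A cospherical tuple is dependent. So, for some $-1\le k<d$, it has $k+2$ independent entries whose span contains a further entry. Let $b(S)$ be the number of independent $(k+2)$-tuples of $P$ in a $k$-sphere $S$. It is enough to bound $n^{d-1-k}\sum_Sb(S)|P\cap S|$ for each $k$.

For each $S$ with $b(S)>0$, Lemma \ref{le:lund} gives a $j$-sphere $T\subset S$ that occurs in $\Sigma_j$ and has $|P\cap T|\ge2^{-d}|P\cap S|$. Let $E(T,S)$ be the number of $(k-j)$-tuples of $P$ that span $S$ together with $T$. Every tuple counted by $b(S)$ contains one of these, so
\[
b(S)\,|P\cap S|=O_d\big(E(T,S)\,|P\cap T|^{j+3}\big).
\]
For fixed $T$ we have $\sum_SE(T,S)\le n^{k-j}$, and the lemma follows.
\end{proof}

For $j\le0$, clearly $\Sigma_j=O(n^{j+2})$. For $j\ge1$, apply Theorem \ref{th:main} with $\eps=1/(2d)$ and sum over the dyadic values $r\le\ell$. This gives $\Sigma_j=O_d(n^{j+2}+n^j\ell^3)$, which proves the statement for arbitrary $P$.

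For a Cartesian product we use a different tree, whose cells are boxes as in \cite{SdZ}. Every node is a product $B_1\times\dots\times B_d$, with variety $\C^d$. If all $|B_i|\ge D$, cut each $B_i$ into $D$ consecutive blocks whose sizes differ by at most one, and take the products of blocks as the children. Otherwise the node is a leaf.

At depth $h$ all sides have size $\lfloor M/D^h\rfloor$ or $\lceil M/D^h\rceil$, so a leaf has at most $D^d$ points. A child has at most a $2^d/D^d$ fraction of the points of its parent. The children are separated by fewer than $dD$ hyperplanes. By Theorem \ref{th:poly}, a variety of dimension at most $f$ and degree at most $2$ meets $O_d(D^f)$ of them.

The proof of Lemma \ref{le:transversal} used only that leaves are of bounded size, that nodes have boundedly many children, and that the cells have properties 1 and 2 of Lemma \ref{le:partition} with $D$ large compared with $C$. It therefore applies to this tree, with $c=1$, $\alpha=1/2$ and $\eps=1/(2d)$. Since every variety is $\C^d$, every point on a sphere of dimension less than $d$ is $1$-transversal to it. As $\sigma_j>1$, we obtain $\Sigma_j=O_d(n^{j+2})$ for all $j<d$. Lemma \ref{le:reduction} now gives the bound $O_d(n^{d+1})=O_d(M^{d^2+d})$. \qed

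\section{Proof of Theorem \ref{th:triangles}}

Let $d\in\{4,5\}$ and $\theta=(d-2)/7$. We show that there are $O(n^{2+\theta+O(\eps)})$ triples $(p,q,x)\in P^3$ with a given labeled shape. As in \cite{AAPS}, we use the fact that $p$ and $q$ confine $x$ to a round $(d-2)$-sphere $\Gamma_{pq}$. We begin with a count for one fixed vertex.

\begin{lemma}\label{le:pairs}
Fix a labeled triangle shape, a point $z$, a flat $L$, and finite sets $A,B\subset L$. The number of pairs $(a,b)\in A\times B$ for which $(a,b,z)$ has this shape is at most $2$ if $\dim L\le1$, is $O(|A|+|B|)$ if $\dim L=2$, and is $O(|A|^{2/3}|B|^{2/3}+|A|+|B|)$ if $\dim L=3$.
\end{lemma}

\begin{proof}
If $L$ is a line, its distance from $z$ fixes the scale of the triangle, and at most two positions remain. In general, let $o$ be the projection of $z$ on $L$. Each of $|a-o|$ and $|b-o|$ determines the scale, and hence determines the other one and $|a-b|$. In a plane, every $a\ne o$ thus has at most two partners.

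In dimension three, the pairs fall into groups that use disjoint subsets of $A$ and disjoint subsets of $B$. Within a group, $a$ and $b$ lie on two fixed spheres centered at $o$ and subtend a fixed angle there. A group with $u$ points of $A$ and $v$ points of $B$ has $O(u^{2/3}v^{2/3}+u+v)$ pairs, by the bound for repeated distances on a sphere \cite{CEGSW}. (If a radius is zero, or the angle is $0$ or $\pi$, there are at most $u+v$.) Summing over the groups gives the claim.
\end{proof}

Build the tree of Section 3 with $\alpha=1/2$ and $c=2$. Call a triple $(p,q,x)$ \emph{regular} if $x$ is $2$-transversal to $\Gamma_{pq}$.\subsection{Regular triples}

The pairs $(p,q)$ that lie in at most $100n^\theta$ regular triples contribute $O(n^{2+\theta})$. For any other pair, apply Lemma \ref{le:lund} to its set of third vertices of regular triples. We obtain an admissible set with at least a $1/16$ fraction of these vertices. It spans a round $j$-sphere $\gamma\subset\Gamma_{pq}$ with $1\le j\le d-2$. Its size lies in $[t,2t)$ for some power of two $t\ge n^\theta$.

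Since $j+4+2/j\ge7$ for every positive integer $j$, Lemma \ref{le:transversal} leaves $O(n^{j+2}t^{-7+\eps})$ choices for $\gamma$. Both $p$ and $q$ lie in the $(d-j-1)$-flat through the center of $\gamma$ and orthogonal to it. So each $\gamma$ comes from $O(n^{d-2-j})$ pairs: this is trivial if $j=d-4$, and otherwise follows from Lemma \ref{le:pairs} with any $z\in\gamma$. For fixed $j$ and $t$, the number of regular triples is thus $O(n^dt^{-6+\eps})$. As $d-6\theta=2+\theta$, the total is $O(n^{2+\theta+\eps})$.

\subsection{The remaining triples}

Fix $x$. For $y\in\R^d$, let
\[
S_y=\{w\in\C^d:(w-x)\cdot(w-x)=2(w-x)\cdot(y-x)\}
\]
be the complex sphere through $x$ with center $y$. For each triple $(p,q,x)$ we have $\Gamma_{pq}^\C=S_p\cap S_q$.

For an irreducible variety $W\ni x$ of positive dimension, put $L(W)=\{y\in\R^d:W\subset S_y\}$. If it is nonempty, $L(W)$ is a flat, and
\begin{equation}\label{eq:axis}
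\dim L(W)\le d-1-\dim W.
\end{equation}
To see this, let $U$ be the real span of the real and imaginary parts of the vectors $w-x$ with $w\in W$. Then $L(W)$ is a translate of $U^\perp$. Also $W$ lies in the intersection of $x+U\otimes\C$ with some $S_y$. This intersection is proper, so $\dim U>\dim W$.

If $(p,q,x)$ is not regular, then one of the $O(1)$ varieties $V$ in the chain of $x$ has the following property: some component $W\ni x$ of $V\cap S_p\cap S_q$ has dimension at least $\max(1,\dim V-1)$. Fix $V$ as well. There are three cases.

\medskip\noindent\emph{Both $S_p$ and $S_q$ contain $V$.}
Then $p,q\in L(V)$, and $\dim L(V)\le d-2$. By Lemma \ref{le:pairs}, the number of pairs is $O(n)$ if $d=4$ and $O(n^{4/3})$ if $d=5$.

\medskip\noindent\emph{Neither contains $V$.}
Then $W$ is a component of both $V\cap S_p$ and $V\cap S_q$. Let $P_W$ consist of the points $y\in P$ for which $V\not\subset S_y$ and $W$ is a component of $V\cap S_y$. By B\'ezout's theorem, $\sum_W|P_W|=O(n)$. Since $p,q\in P_W\subset L(W)$, Lemma \ref{le:pairs} and (\ref{eq:axis}) give the same bounds as in the first case.

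\medskip\noindent\emph{Exactly one contains $V$.}
By symmetry, suppose it is $S_q$. Then $\dim V>\dim W\ge1$, so $q$ lies in the flat $L=L(V)$ of dimension at most $d-3$. The choice of $p$ fixes the distances from $q$ to $p$ and to $x$. This leaves at most two choices for $q$, unless $d=5$, $L$ is a plane, and $p$ and $x$ have the same projection on $L$. In that event call the triple \emph{exceptional}.

\medskip
Summing over $x$, the triples that are neither regular nor exceptional number $O(n^2)$ if $d=4$ and $O(n^{7/3})$ if $d=5$. This finishes the case $d=4$.

It remains to count the exceptional triples, with $d=5$ and $\theta=3/7$. Each $x$ has $O(1)$ associated planes $L$. Given $x$, $L$ and $p$, the vertex $q$ lies on a fixed circle $\gamma\subset L$, possibly of radius zero, centered at the projection of $x$. The circles with $O(n^\theta)$ points of $P$ contribute $O(n^{2+\theta})$.

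Let $t\ge\max(4,n^\theta)$ be a power of two. By Theorem \ref{th:main}, the number of circles with $t\le|P\cap\gamma|<2t$ is
\[
R=O(n^3t^{-5+\eps}+n/t).
\]
For each of them, let $X_\gamma$ be the set of $x\in P$ that are associated with the plane of $\gamma$ and project to its center. Concentric circles are disjoint, so $\sum_\gamma|X_\gamma|=O(n^2/t)$.

Both $x$ and $p$ lie in the $3$-flat through the center of $\gamma$ and orthogonal to it. If they form a triangle of the given shape with one point of $\gamma$, they do so with every point of $\gamma$. By Lemma \ref{le:pairs}, there are $O(|X_\gamma|^{2/3}n^{2/3}+n)$ such pairs. By H\"older's inequality, the number of exceptional triples for this $t$ is at most a constant times
\[
t\Big(n^{2/3}(n^2/t)^{2/3}R^{1/3}+nR\Big)=O\big(n^3t^{-4/3+\eps}+n^4t^{-4+\eps}+n^{7/3}\big).
\]
This is $O(n^{17/7+\eps})$, because $n^{3/7}\le t\le n$. Summing over the $O(\log n)$ values of $t$ and rescaling $\eps$ completes the proof. \qed

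\end{document}
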